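# Exact threshold of the snake instability of dark solitons in the BCS limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the random phase approximation for the transverse instability of a dark soliton in the BCS limit of the zero-temperature Bogoliubov-de Gennes crossover theory. The critical wavenumber has been thought to be of the order of the inverse coherence length. We find instead that it tends to $q_c=4k_F/\sqrt{\pi^2+4}\approx1.074\,k_F$, which is exponentially larger. We give a closed equation for $q_c$ that holds to all orders in $k_F|a|$ and does not involve the soliton profile. The instability is driven by the Andreev bound states, whose minigap we show to be of order $k_F|a|\Delta_0^2/E_F$. The same scale sets the growth rate at wavenumbers comparable to $k_F$. A separate, exact argument shows that the soliton is energetically unstable at long wavelengths throughout the crossover.

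## I. Introduction

A dark soliton is a plane across which the order parameter of a superfluid changes sign. In more than one dimension it is unstable against transverse modulations with wavenumber below a critical value $q_c$. For a Bose-Einstein condensate (BEC) this snake instability is understood analytically, and $1/q_c$ is of the order of the healing length [1]. In Fermi superfluids, the long-lived defects first taken for solitons proved to be vortices [2], and the snaking of true planar solitons was observed later [3].

On the theoretical side, stationary solitons in the crossover from BEC to Bardeen-Cooper-Schrieffer (BCS) superfluidity were computed from the Bogoliubov-de Gennes (BdG) equations by Antezza *et al.* [4]. They found Friedel oscillations and a band of Andreev bound states, with a minigap expected to be of order $\Delta_0^2/E_F$. Here $\Delta_0$ is the bulk gap and $E_F$ the Fermi energy. Hydrodynamics gives the growth rate of the instability at long wavelengths [5], but not $q_c$.

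Cetoli *et al.* [6] obtained the instability spectrum numerically, using the random phase approximation (RPA) for $-0.75\le1/(k_Fa)\le0.2$ together with time-dependent simulations. They estimated $q_c$ at $0.5$ to $1.0\,k_F$, and saw no snaking at $1/(k_Fa)=-1$. Later calculations reached weaker coupling by gradient expansions [7–9]. Lombardi *et al.* [8] concluded that in the BCS regime $1/q_c$ follows the coherence length $\xi=v_F/\Delta_0$, which diverges exponentially. Van Alphen *et al.* [9] found that the unstable mode there is a long-wavelength phase fluctuation.

Gradient expansions do not resolve the Andreev states. Here we show that these states dominate the response in the BCS limit, and that the RPA can then be solved. Flat Andreev bands are known to favor phase modulations at the edges of $d$-wave superconductors, with periods of several coherence lengths [10]. In the soliton, the band is split by its own Friedel oscillations, and this splitting fixes the threshold.

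Section II gives an argument valid at any coupling. The stationary soliton is analyzed in the BCS limit in Sec. III, and the RPA is solved in Sec. IV. These two sections are an asymptotic expansion in $\Delta_0/E_F$, with errors estimated by power counting. Throughout we take as given the soliton of Ref. [4], with its nonzero minigap.

## II. Energetic argument

We set $\hbar=1$ and $T=0$. The soliton is a real, odd solution $\Delta(x)\to\pm\Delta_0$ of

$$
\left[\left(-\frac{\nabla^2}{2m}-\mu\right)\tau_z+\Delta\,\tau_x\right]\psi_j=E_j\psi_j,\qquad \Delta=g\sum_{E_j>0}u_jv_j. \tag{1}
$$

Here $\tau_{x,z}$ are Pauli matrices, the spinors $\psi_j=(u_j,v_j)$ can be chosen real, and $1/g=-m/(4\pi a)+V^{-1}\sum_{\mathbf k}m/k^2$, with $a$ the scattering length. The state of energy $-E_j$ is $(-v_j,u_j)$.

Let us change $\Delta$ by $\alpha+i\beta$, with $\alpha$ and $\beta$ real. The matrix element from the negative-energy state $j$ to the positive-energy state $i$ is $(U_A\alpha)_{ij}+i(U_P\beta)_{ij}$, where

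$$
(U_A\alpha)_{ij}=\int\alpha\,(u_iu_j-v_iv_j),\qquad (U_P\beta)_{ij}=\int\beta\,(u_iu_j+v_iv_j). \tag{2}
$$

The transition energy is $\Omega_{ij}=E_i+E_j$. To second order, the grand potential $\int|\Delta|^2/g-\sum_jE_j$ changes by $\langle\alpha,S_A\alpha\rangle+\langle\beta,S_P\beta\rangle$, with amplitude and phase stiffnesses

$$
S_s=\frac1g-U_s^\dagger\,\Omega^{-1}U_s,\qquad s=A,P. \tag{3}
$$

The kernel $\Pi$ of $U_P^\dagger\Omega^{-1}U_P$ is pointwise nonnegative. To see this, expand the Green's function $G$ of Eq. (1) in eigenstates. The integral $\int\frac{d\omega}{2\pi}[(i\omega-E)(-i\omega-E')]^{-1}$ equals $1/|E+E'|$ when $E$ and $E'$ have the same sign, and vanishes otherwise. Therefore

$$
\Pi(\mathbf r,\mathbf r')=\int\frac{d\omega}{4\pi}\sum_{\sigma\sigma'}|G_{\sigma\sigma'}(\mathbf r,\mathbf r',i\omega)|^2\ge0. \tag{4}
$$

This is a version of the known positivity of Josephson couplings in time-reversal-invariant mean-field theory [11]. It lets us adapt the no-node argument used for condensates [12].

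A global phase rotation costs no energy, so $S_P\Delta=0$. Using this relation to eliminate $1/g$, we obtain for $\beta=\Delta\eta$

$$
\langle\beta,S_P\beta\rangle=\frac12\iint\Pi\,\Delta\Delta'\,|\eta-\eta'|^2, \tag{5}
$$

where primes denote evaluation at $\mathbf r'$. The identity holds for complex $\eta$ because $S_P$ is real. It may be derived on a lattice and survives the zero-range limit, in which $\Pi\propto|\mathbf r-\mathbf r'|^{-4}$ at short distance. At large distance $\Pi$ decays exponentially because of the minigap, so its second moment is finite.

Now take $\eta=\zeta\,\mathrm{sgn}\,\Delta$ with $\zeta=\theta(qx)e^{iqy}$, where $\theta$ is smooth, has compact support, and satisfies $\theta(0)=1$. Then

$$
\langle\beta,S_P\beta\rangle=\frac12\iint\Pi\,\Delta\Delta'|\zeta-\zeta'|^2-2\iint_{\Delta\Delta'<0}\Pi\,|\Delta\Delta'|\,\mathrm{Re}(\zeta^*\zeta'). \tag{6}
$$

Per unit area the first term is $O(q)$, since $|\nabla\zeta|^2=O(q^2)$ in a slab of thickness $O(1/q)$. The second tends to a strictly negative constant as $q\to0$.

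Hence, **at every coupling, $S_P$ has a negative direction for all sufficiently small $q$.** No assumption on the soliton's inertial mass is needed. As shown in Sec. IV A, this gives an exponentially growing mode whenever $S_A$ is positive at that $q$.

## III. The soliton in the BCS limit

### A. Methodology

At weak coupling there are two small parameters,

$$
\lambda=\frac{2k_F|a|}{\pi},\qquad \delta=\frac{\Delta_0}{E_F}=\frac{2}{k_F\xi}\simeq\frac{8}{e^2}\,e^{-1/\lambda}. \tag{7}
$$

We keep all orders in $\lambda$ and drop relative corrections that vanish as a power of $\delta$. In particular, $\mu=E_F$.

We write $\Delta=\Delta_s+\Delta_1$, where $\Delta_1$ contains the wavenumbers of order $k_F$. The slow part $\Delta_s$ is the kink of quasiclassical theory, of height $\Delta_0$ and width of order $\xi$. Its shape will not be needed. We assume only that it has the sign of $x$, a nonzero slope at the origin, and an integrable second derivative.

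Consider a transverse momentum $\mathbf p$ with $p<k_F$, and let $k=\sqrt{k_F^2-p^2}$. For $\phi(x)=u+iv$, Eq. (1) becomes

$$
\left[-\frac{\partial_x^2+k^2}{2m}-i\Delta\right]\phi=E\,\phi^*. \tag{8}
$$

In the Andreev approximation [13], the slow profile binds the familiar zero mode of a kink [14],

$$
\phi=f_k(x)e^{ikx},\qquad f_k^2(x)=w_k\exp\left(-\frac{2m}{k}\int_0^x\Delta_s\,dx'\right). \tag{9}
$$

The normalization $\int f_k^2\,dx=1$ fixes $w_k\sim1/\xi$, and $f_k^2(x)\le w_k$. The amplitudes $u=f_k\cos kx$ and $v=f_k\sin kx$ have the parity found in Ref. [4]. The partner $(-v,u)$ has the opposite parity, so the two do not mix. The first-order energy is

$$
\varepsilon_k=\int dx\,\Delta_1f_k^2\sin2kx-\frac1{2m}\int dx\,f_k\,\partial_x^2f_k\,\cos2kx. \tag{10}
$$

Without its oscillating factor, the second term would give the usual estimate $\Delta_0^2/E_F$. With it, one integration by parts shows that the term is at most $O(\delta^3E_F)$. Higher orders in the slow gradients do not change this. At $E=0$, Eq. (8) has a WKB solution with local wavenumber $(k^2+2im\Delta_s)^{1/2}$, which decays on both sides of the soliton. Only backscattering can therefore lift the zero mode, and the minigap is set by $\Delta_1$.

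To find $\Delta_1$, we separate the states (9) from the others in the gap equation. For $\Delta=\Delta_s$, the waves near $+k$ and $-k$ decouple. At nonzero energy both enter the sum with equal weight and without interference, so they produce no term oscillating as $e^{2ikx}$. These other states do respond linearly to $\Delta_1$. As shown in Appendix A, at wavenumbers $Q\sim k_F$ their response is that of the normal gas, and it replaces $1/g$ by

$$
M(Q)=N_0\left[\frac1\lambda-\ell\!\left(\frac{R_Q}{k_F}\right)\right],\qquad \ell(r)=r\,\mathrm{artanh}\,r-1, \tag{11}
$$

for $Q<2k_F$. Here $N_0=mk_F/2\pi^2$ and $R_Q=\sqrt{k_F^2-Q^2/4}$. The function $M$ is increasing and concave in this range, and it stays positive for $Q>2k_F$.

Of each pair of zero modes, by contrast, only one standing wave enters the gap equation. These standing waves act as a source

$$
\int\frac{d^2p}{(2\pi)^2}\,uv=\frac1{4\pi}\int_0^{k_F}dk\,k\,f_k^2(x)\sin2kx. \tag{12}
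$$

### B. Results

The Fourier transform of $f_k^2$ has width $O(1/\xi)$. On the scale $k_F$ it acts as a delta function with weight $2\pi w_k$, so $f_k^2$ may be replaced by $w_k$ in Eqs. (10) and (12). Dividing each Fourier component of the source by $M$ gives, for $|x|\ll\xi$,

$$
\Delta_1(x)=\frac1{4\pi}\int_0^{k_F}dk\,\frac{k\,w_k}{M(2k)}\sin2kx. \tag{13}
$$

This Friedel oscillation has height $\sim\lambda\Delta_0$ and width $\sim1/k_F$. Its dimensionless strength is $\int_0^x\Delta_1dx'/v_F=O(\lambda\delta)$, which justifies treating it to first order.

For $k,k'>0$, the integral $\int dx\,\sin2kx\,\sin2k'x$ is $\pi/2$ times a delta function of $k-k'$. Equation (10) thus yields

$$
\varepsilon_k=\frac{k\,w_k^2}{8M(2k)}. \tag{14}
$$

This is positive, consistent with the standing wave chosen in Eq. (12). To leading order in $\lambda$,

$$
\varepsilon_k=\frac\pi4\,\frac{k}{k_F}\,(\xi w_k)^2\;k_F|a|\,\frac{\Delta_0^2}{E_F}. \tag{15}
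$$

The minigap is smaller than the usual estimate by a factor of order $k_F|a|$. For $k\ll k_F$ the envelope (9) is Gaussian, and Eq. (15) tends to $|a|\,\partial_x\Delta_s(0)/2$. The band (15) therefore lies between two positive values $\varepsilon_{\min}$ and $\varepsilon_{\max}$, both of order $k_F|a|\Delta_0^2/E_F$.

The Andreev approximation fails for grazing states, with $k\lesssim\delta^{2/3}k_F$. There $\Delta_s$ is effectively linear, and rescaling Eq. (8) gives a level of order $\delta^{4/3}E_F$, far above the band (15). The integrands below vanish as $k\to0$, so these states carry a weight that vanishes as a power of $\delta$. We omit them from all integrals.

## IV. RPA theory

### A. Methodology

Let the occupied state $j$ acquire an admixture $X_{ij}+iY_{ij}$ of the empty state $i$. The linearized time-dependent BdG equation gives $\dot X=\Omega Y+U_P\beta$ and $\dot Y=-\Omega X-U_A\alpha$. The gap equation gives $\alpha=-gU_A^\dagger X$ and $\beta=-gU_P^\dagger Y$. Hence

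$$
\dot X=L_PY,\qquad\dot Y=-L_AX,\qquad L_s=\Omega-U_s\,g\,U_s^\dagger. \tag{16}
$$

The eigenfrequencies of these equations are the RPA poles studied in Ref. [6].

The operators $L_s$ and $S_s$ are the two Schur complements of one block matrix with positive diagonal blocks $\Omega$ and $1/g$. One is therefore positive exactly when the other is. If $L_A>0$, the squared frequencies form the spectrum of the Hermitian operator $L_A^{1/2}L_PL_A^{1/2}$, as in the standard RPA stability analysis [15]. Unstable frequencies are then purely imaginary, and they exist if and only if $S_P$ has a negative direction. The largest growth rate is given by

$$
\gamma^2=\sup_Y\frac{-\langle Y,L_PY\rangle}{\langle Y,L_A^{-1}Y\rangle}. \tag{17}
$$

We now take a perturbation proportional to $e^{iqy}$, with $q/k_F>0$ fixed as $\delta\to0$. We keep explicitly the transitions from the occupied Andreev state at $\mathbf p$ to the empty one at $\mathbf p+q\hat{\mathbf y}$, with longitudinal wavenumbers $k$ and $k'$. All other transitions are fast compared with $\varepsilon_k$, and they again replace $1/g$ by $M$. For the Andreev transitions,

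$$
\Omega=\varepsilon_k+\varepsilon_{k'},\qquad uu'\mp vv'=f_kf_{k'}\cos[(k\pm k')x]. \tag{18}
$$

Only the even parts of $\alpha(x)$ and $\beta(x)$ couple to them. The odd parts have the positive stiffness $M$, as do all perturbations with $q>2k_F$.

For an even perturbation confined to $|x|\ll\xi$, the envelopes may be replaced by their central values. With $\hat\beta(Q)=\int dx\,\beta e^{-iQx}$, the Andreev term subtracted in $S_P$ is

$$
\int\frac{d^2p}{(2\pi)^2}\,\frac{w_kw_{k'}\,|\hat\beta(k-k')|^2}{\varepsilon_k+\varepsilon_{k'}}\equiv\int\frac{dQ}{2\pi}\,\chi_P(Q,q)\,|\hat\beta(Q)|^2. \tag{19}
$$

The same expression with $\hat\alpha(k+k')$ defines an even function $\chi_A(Q,q)$. Both stiffnesses are thus diagonal in $Q$:

$$
S_s=M(K)-\chi_s(Q,q),\qquad K=\sqrt{Q^2+q^2}.
$$

Appendix B shows that more extended perturbations cannot have a lower stiffness.

To evaluate $\chi_P$, note that $(k,\mathbf p)$ and $(k',\mathbf p+q\hat{\mathbf y})$ both lie on the Fermi sphere. At fixed $Q=k-k'$ they differ by a fixed vector of length $K<2k_F$. Their midpoint then runs over a circle of radius $R_K$, which we parametrize by an angle $\varphi$:

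$$
\frac{k+k'}2=\frac{qR_K}{K}\cos\varphi,\qquad d^2p=\frac{kk'}{K}\,dQ\,d\varphi. \tag{20}
$$

For $\chi_A$ the same construction applies with $k'\to-k'$ on the sphere, so that $|Q|=k+k'$. We obtain

$$
\chi_P=\frac1{2\pi K}\int d\varphi\,W,\qquad\chi_A=\frac1{4\pi K}\int d\varphi\,W,\qquad W=\frac{kk'w_kw_{k'}}{\varepsilon_k+\varepsilon_{k'}}. \tag{21}
$$

Each integral covers the part of its circle where $k,k'>0$. The extra factor $1/2$ in $\chi_A$ arises from sharing the weight between $Q$ and $-Q$.

### B. Results

The unknown profile enters $W$ through $w_k$, but Eq. (14) allows us to remove it. Define the increasing function $\Lambda(k)=kM(2k)$. From $\varepsilon_k+\varepsilon_{k'}\ge2\sqrt{\varepsilon_k\varepsilon_{k'}}$ we get

$$
W\le4\sqrt{\Lambda(k)\Lambda(k')}\le4\Lambda\!\left(\frac{k+k'}2\right). \tag{22}
$$

The second step uses $\sqrt{kk'}\le(k+k')/2$ and, by concavity, $\sqrt{M(2k)M(2k')}\le M(k+k')$. Both steps are equalities when $k=k'$.

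*Amplitude sector.* Here $k+k'=|Q|$ on the whole circle, so

$$
\chi_A(Q,q)\le\frac{|Q|}{K}M(|Q|)\le\frac{R_q}{k_F}\,M(K), \tag{23}
$$

where we used $K<2k_F$. Since $R_q<k_F$, the operator $S_A$ is strictly positive and Eq. (17) applies.

As a check on the numerical factors, let $q\to0$ at fixed $Q$. Then $k=k'$ and $\chi_A=M(|Q|)$. This is required by translation invariance, which makes $\partial_x\Delta_1$ a zero mode.

*Phase sector.* Equations (20)–(22), with $K\ge q$ and $R_K\le R_q$, give

$$
\chi_P(Q,q)\le\frac4{\pi q}\int_0^{\pi/2}d\varphi\,\Lambda(R_q\cos\varphi)=\chi_P(0,q). \tag{24}
$$

The last equality holds because $Q=0$ means $k=k'$. Since also $M(K)\ge M(q)$, the softest perturbation has $Q=0$, where the dependence on the profile cancels exactly.

The soliton is therefore dynamically unstable precisely when $M(q)<\chi_P(0,q)$. The left side increases with $q$. The right side decreases from infinity to zero on $0<q<2k_F$. There is thus a single threshold, with instability below it and stability above. In terms of $t=q_c/2k_F$ it is the solution of

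$$
\frac{\pi t}{2}\left[1-\lambda\,\ell\big(\sqrt{1-t^2}\big)\right]=\int_0^{\sqrt{1-t^2}}ds\left[1-\lambda\,\ell\big(\sqrt{t^2+s^2}\big)\right]. \tag{25}
$$

This equation holds to all orders in $k_F|a|$. For $\lambda\to0$ it reduces to $\pi t/2=\sqrt{1-t^2}$, which gives our main result:

$$
\boxed{\;\lim_{k_Fa\to0^-}\frac{q_c}{k_F}=\frac{4}{\sqrt{\pi^2+4}}\approx1.074\;} \tag{26}
$$

The critical wavelength tends to $5.85/k_F$, and $q_c\xi$ diverges as $\exp(\pi/2k_F|a|)$.

*Growth rate.* Let $\chi_P(Q,q;\gamma)$ denote Eq. (21) with the extra factor $\Omega^2/(\Omega^2+\gamma^2)$ in the integrand. Since $L_A\le\Omega$, replacing $L_A^{-1}$ by $\Omega^{-1}$ in Eq. (17) gives an upper bound on the growth rate. Appendix B shows that this bound is attained as $\delta\to0$.

The growth rate is then the value of $\gamma$ at which $L_P+\gamma^2\Omega^{-1}$ loses its last negative direction. Taking the Schur complement once more, we find that $\gamma(q)$ is the largest root, over all $Q$, of

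$$
M(K)=\chi_P(Q,q;\gamma). \tag{27}
$$

To leading order in $\lambda$ we have $M=N_0/\lambda$ and $2\varepsilon_{\min}\le\Omega\le2\varepsilon_{\max}$. Equation (24) gives $\max_Q\chi_P(Q,q)/M=4R_q/\pi q$. It follows that

$$
\gamma(q)=2\bar\varepsilon(q)\left[\frac2\pi\sqrt{\frac{4k_F^2}{q^2}-1}-1\right]^{1/2},\qquad\varepsilon_{\min}\le\bar\varepsilon(q)\le\varepsilon_{\max}. \tag{28}
$$

The profile affects only the bounded prefactor $\bar\varepsilon$, which Eqs. (9), (15) and (27) determine. The rate is of order $k_F|a|\Delta_0^2/E_F$. It vanishes as $(q_c-q)^{1/2}$ at threshold and rises as $q^{-1/2}$ for small $q/k_F$.

## V. Discussion and conclusions

The scale $k_F$ has a simple origin. The response of the Andreev band is inversely proportional to its minigap, and the minigap is proportional to the coupling. The response is therefore as large as the stiffness $N_0/\lambda$ that opposes it. The coupling and the envelope both cancel from the balance, leaving only the geometry of the Fermi sphere.

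The fastest mode at a given $q$ is almost purely a phase fluctuation (Appendix B), in agreement with Ref. [9]. Its cutoff, however, is not the one obtained from gradient expansions. Such a mode does not bend the envelope of the soliton, which may bear on the absence of visible snaking at $1/(k_Fa)=-1$ in Ref. [6].

Existing numerical data allow only a rough comparison, since $\delta\approx0.2$ even at that coupling. There, Eq. (14) at $k=k_F$ gives $0.12\,\Delta_0^2/E_F$ if $w_k$ is estimated from the profile $\Delta_0\tanh(x/\xi)$, and $0.48\,\Delta_0^2/E_F$ if it is estimated from a step. The value computed in Ref. [4] is $0.32\,\Delta_0^2/E_F$.

The constant in Eq. (26) belongs to the crossover theory of Refs. [4,6], which has no Hartree field. At leading order in $\lambda$ that field is easily included. The oscillating part of $v^2$ produces the potential $(\lambda/4\pi N_0)\int dk\,k\,w_k\cos2kx$. It couples to $u^2-v^2=f_k^2\cos2kx$ and doubles $\varepsilon_k$, without entering the phase vertex. The phase stiffness then vanishes at $2R_q/\pi q=1$, that is, at $q=2k_F/\sqrt{\pi^2+1}$. The constant changes, but the scale remains $k_F$.

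Our solution requires temperatures well below the minigap and a continuum of transverse momenta, so it does not directly give the critical width of a narrow channel. It does not determine the growth rate at $q\lesssim1/\xi$, the nonlinear evolution, or corrections beyond mean field.

In summary, the BdG soliton is energetically unstable at long wavelengths for every coupling. In the BCS limit its dynamical instability extends to wavelengths of the order of the interparticle spacing, with the threshold given by Eq. (25) and the rate by Eq. (27).

## Appendix A: The response of the remaining states

We first compare, at $Q\sim k_F$, the transitions outside the Andreev band with those of the normal gas. Choose an energy $E_*$ with $\Delta_0\ll E_*\ll E_F$. States farther than $E_*$ from the Fermi surface differ from normal states by relative terms $O(\Delta_0/E_*)$.

For the other states, the slow profile conserves momentum to within $O(1/\xi)$, so we may count transitions as in a uniform gas. In terms of the two normal-state energies $e$ and $e'$, the measure is $d^3k=(m^2/Q)\,de\,de'\,d\varphi$. Once the transitions (18) and the grazing states are removed, all denominators are at least of order $\Delta_0$. Transitions with $|e|<E_*$ or $|e'|<E_*$ then contribute $O[N_0(E_*/E_F)\ln(1/\delta)]$.

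With $E_*=\sqrt{\Delta_0E_F}$, both errors vanish as a power of $\delta$. In the normal gas the amplitude and phase stiffnesses coincide, and equal the pair kernel of Galitskii [16],

$$
M(Q)=\frac{N_0}{\lambda}-m\int\frac{d^3k}{(2\pi)^3}\left[\frac{1-n_{\mathbf k+\mathbf Q/2}-n_{\mathbf k-\mathbf Q/2}}{k^2-R_Q^2}-\frac1{k^2}\right], \tag{A1}
$$

where $n$ is the Fermi step. For $Q>2k_F$ we have $R_Q^2<0$ and the bracket is negative, so $M>N_0/\lambda$.

For $Q<2k_F$, the terms without $n$ have zero principal value. In the others we integrate radially and average over opposite directions. With $D=(R_Q^2+Q^2c^2/4)^{1/2}$, where $c$ is the cosine of the polar angle,

$$
M-\frac{N_0}\lambda=\frac{m}{\pi^2}\int_0^1dc\left[D+\frac{R_Q}4\ln\frac{D-R_Q}{D+R_Q}\right]=N_0\,(1-r\,\mathrm{artanh}\,r), \tag{A2}
$$

with $r=R_Q/k_F$. This is Eq. (11). Setting $t=Q/2k_F=\sqrt{1-r^2}$, we find

$$
\frac1{N_0}\frac{dM}{dt}=\frac1t+\frac tr\,\mathrm{artanh}\,r>0,\qquad
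\frac1{N_0}\frac{d^2M}{dt^2}=-\sum_{n\ge0}\frac{2n+2}{2n+3}\,r^{2n}<0. \tag{A3}
$$

Thus $M$ is increasing and concave. For $Q\ll k_F$ it reduces to $N_0\ln(Q\xi/e)$, so it is positive at all the wavenumbers used in the text.

## Appendix B: Envelopes and trial states

For a general even perturbation, $\hat\beta(Q)$ in Eq. (19) must be replaced by the Fourier transform of $F\beta$, where

$$
F(x)=\frac{f_k(x)f_{k'}(x)}{\sqrt{w_kw_{k'}}},\qquad0<F\le F(0)=1. \tag{B1}
$$

We use the variables $(Q,\varphi)$ and divide the $Q$ axis into windows of width $\kappa$, with $1/\xi\ll\kappa\ll k_F$. At fixed $\varphi$, the quantities $F$ and $W$ can be frozen within a window, with an error that vanishes with $\kappa/k_F$.

Multiplication by $F$ shifts wavenumbers by $O(1/\xi)$. Hence only the part $\beta_n$ of $\beta$ with wavenumbers in window $n$ contributes to that window. After averaging over the placement of the windows, the error from their edges vanishes with $1/\kappa\xi$. By Parseval's identity,

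$$
\int_{\text{window }n}\frac{dQ}{2\pi}\,\big|\widehat{F\beta_n}(Q)\big|^2\le\int dx\,F^2|\beta_n|^2\le\int dx\,|\beta_n|^2. \tag{B2}
$$

Summing over windows shows that the right side of Eq. (19) bounds the Andreev response of any $\beta$ from above. The same holds for $\alpha$. The bound is attained by even packets of length $L$ with $1/k_F\ll L\ll\xi$, which have a sharp $|Q|$ and see $F=1$.

Finally, we show that the upper bound on the growth rate is attained. For such a packet take $Y=\Omega(\Omega^2+\gamma^2)^{-1}U_P\beta$, and abbreviate $\chi=\chi_P(Q,q;\gamma)$. Then

$$
\langle Y,(L_P+\gamma^2\Omega^{-1})Y\rangle=\chi\left[1-\frac{\chi}{M(K)}\right]\|\beta\|^2, \tag{B3}
$$

which is negative for any $\gamma$ below the root of Eq. (27). The true denominator of Eq. (17) involves

$$
L_A^{-1}=\Omega^{-1}+\Omega^{-1}U_A\,S_A^{-1}\,U_A^\dagger\,\Omega^{-1}, \tag{B4}
$$

and $S_A^{-1}$ is bounded by Eq. (23).

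In the $(k,k')$ plane, $Y$ is concentrated in strips of width $1/L$ around $k-k'=\pm Q$. At fixed norm its height is $O(L^{1/2})$. By Eq. (18), $U_A^\dagger$ integrates along lines of constant $k+k'$, which cross these strips at right angles, so the result is $O(L^{-1/2})$. The second term of Eq. (B4) thus has relative size $1/k_FL$, up to a logarithm from the ends of the strips.

Choosing $L=\sqrt{\xi/k_F}$ makes this term vanish as $\delta\to0$, which establishes Eq. (27). The amplitude component of the mode is $\alpha=\gamma S_A^{-1}U_A^\dagger\Omega^{-1}Y$, so the same estimate gives $\|\alpha\|/\|\beta\|\to0$.
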